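\documentclass[preprint,11pt]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Self-excited and hidden attractors in a heterogeneous Cournot oligopoly model: an analytical study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attractors of a Cournot oligopoly of gradient players and imitators are classified analytically in two parameter regions. Above an explicit adjustment speed, every attractor is excited by the line of equilibria of the model. Consequently, seven of the eight attractors that Danca and Lampart identified numerically as hidden, including both chaotic ones, are self-excited. Hidden attractors nevertheless exist. For every number $N\ge2$ of firms, there is an open set of parameters on which a hidden period-2 cycle coexists with a self-excited attractor. Near the $1{:}2$ resonance of the Cournot--Nash equilibrium, the two boundaries of the region in which this cycle is a hidden attractor are determined to first order.
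\end{abstract}
\end{frontmatter}

\section{Introduction}

The model of quantity competition proposed by Cournot \cite{Cournot} leads to a dynamical system once the firms are allowed to revise their outputs. Theocharis \cite{Theo} showed that the resulting process need not converge to the Cournot--Nash equilibrium when there are more than two firms, and Puu \cite{Puu} found chaos in a duopoly with iso-elastic demand.

In these works all firms decide in the same way. Cerboni Baiardi and Naimzada \cite{BN} introduced a heterogeneous market, in which some firms follow the gradient of their profit and the others imitate. They determined the stability region of the Cournot--Nash equilibrium and observed periodic and chaotic regimes. Control of chaos in this model was studied in \cite{LL}.

When several attractors coexist, one may ask which of them can be reached by a small perturbation of an equilibrium. This motivates the classification of Leonov and Kuznetsov.

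\begin{definition}[\cite{LK}]\label{def}
An attractor is self-excited if some equilibrium lies in the closure of its basin of attraction. If no equilibrium does, the attractor is hidden.
\end{definition}

Hidden attractors of maps have mostly been located by computation; see e.g.\ \cite{DPK,JLWZ}. For the heterogeneous oligopoly, Danca and Lampart \cite{DL} reported eight of them, six periodic and two chaotic, by iterating lattices of initial conditions near the equilibria. To our knowledge, no proof of the existence of a hidden attractor in this model has been given. The difficulty is that the model has a whole line of equilibria, whose unstable sets fill an open region, and a hidden basin must avoid all of them.

This paper studies backward orbits instead, and obtains two results. Theorem~\ref{thm:no} excludes hidden attractors in an explicit parameter region, which contains seven of the eight cases of \cite{DL}. Theorem~\ref{thm:yes} proves that hidden attractors exist at other parameters.

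The second proof uses the normal form of the $1{:}2$ resonance. The bifurcation diagram of the associated vector field, including the constant $4/5$ that appears below, is classical; see Takens \cite{Takens}, Carr \cite{Carr} and Kuznetsov \cite[Ch.~9]{Kuz}. Modified energies of near-identity maps \cite[Ch.~IX]{HLW} and the counting of preimages of noninvertible maps \cite{Mira} are also standard tools. A local diagram cannot show that an attractor of a noninvertible map is hidden, since its basin may have distant components. We therefore compute the normal form of the model and also control all preimages of a neighborhood of the equilibrium. No numerical computation is used.

Section 2 describes the model and its equilibria, Section 3 contains the results on self-excited and hidden attractors, and Section 4 concludes.

\section{The heterogeneous Cournot oligopoly model}

There are $N\ge2$ firms, with inverse demand $a-bQ$, $b>0$, and marginal cost $c<a$. A fraction $\omega\in(0,1)$ of them imitate and produce $q_2$. The others produce $q_1$ and follow the gradient rule with speed $\gamma>0$. The system is \cite{BN,DL}
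\begin{equation}\label{HCOM}
\left\{
\begin{aligned}
q_1^{n+1}&=q_1^n+\gamma q_1^n\big(a-c-b((N(1-\omega)+1)q_1^n+\omega Nq_2^n)\big),\\
q_2^{n+1}&=\frac{\pi_1^nq_1^n+\pi_2^nq_2^n}{\pi_1^n+\pi_2^n},
\end{aligned}\right.
\end{equation}
where $\pi_i^n=\big(a-c-bN((1-\omega)q_1^n+\omega q_2^n)\big)q_i^n$. The factor common to the two profits cancels in the second equation. Put
\[
(x,y)=\frac{b(N+1)}{a-c}(q_1,q_2),\qquad r=\gamma(a-c),\qquad s=\frac{\omega N}{N+1},
\]
\[
\alpha=r(1-s),\qquad \beta=rs,\qquad \kappa=\frac\beta\alpha=\frac{\omega N}{N(1-\omega)+1}.
\]
Then \eqref{HCOM} becomes the map
\begin{equation}\label{F}
F(x,y)=\Big(x\,g(x,y),\ \frac{x^2+y^2}{x+y}\Big),\qquad g(x,y)=1+r-\alpha x-\beta y .
\end{equation}

Initial outputs are nonnegative, so basins and neighborhoods are taken in the closed first quadrant, on which $F$ is extended continuously by $F(0,0)=(0,0)$. An orbit that leaves the quadrant may be discarded, or it may be continued by \eqref{F} as long as $x+y\ne0$. All results hold under both conventions. An attractor is a nonempty compact subset $\A$ of the quadrant such that $F(\A)=\A$ and the basin of $\A$ contains a neighborhood of $\A$.

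The equilibria are the points $X_0^*=(0,y)$, $y\ge0$, and the Cournot--Nash point $X_1^*=(1,1)$. The multipliers of $(0,y)$ are $1$ and $g(0,y)$. At $X_1^*$ the Jacobian matrix is
\[
M=\begin{pmatrix}1-\alpha&-\beta\\ 1/2&1/2\end{pmatrix}.
\]
Define
\begin{equation}\label{Ed}
E=-(1+\operatorname{tr}M+\det M)=\frac{3\alpha-\beta-6}{2},\qquad
\delta=\det M-1=\frac{\beta-\alpha-1}{2}.
\end{equation}
Since $1-\operatorname{tr}M+\det M=r/2>0$, the known stability condition takes the following form.

\begin{theorem}[\cite{BN}]
The equilibrium $X_1^*$ is asymptotically stable if $E<0$ and $\delta<0$.
\end{theorem}

\noindent\emph{Interpretation in the parameter plane.}
The flip line $E=0$ and the Neimark--Sacker line $\delta=0$ meet at $(\alpha,\beta)=(7/2,9/2)$, that is, at
\[
\gamma=\frac{8}{a-c},\qquad \omega=\frac{9(N+1)}{16N}.
\]
At this point of $1{:}2$ resonance, $M$ is a Jordan block with eigenvalue $-1$ and eigenvector $(3,-1)$. For the constants $a=10$, $b=c=1$, $N=5$ of \cite{DL}, it is $(\gamma,\omega)=(8/9,27/40)$, which lies outside the rectangle explored there.

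\section{Self-excited attractors, hidden attractors and their coexistence}

\subsection{Attractors excited by the line of equilibria}

Let $k=1/(1+\kappa)=\alpha/r$, and consider the region
\[
\mathcal R=\{(x,y):\ 0<x\le y,\ \ g(x,y)\ge1+\kappa\}.
\]

\begin{lemma}\label{lem:back}
Let $0<X\le Y$ and $t=X/Y$, and suppose that
\begin{equation}\label{crit}
g(X,Y)+\beta k^2Xt\ge1+\kappa .
\end{equation}
Then $(X,Y)$ has a backward orbit in $\mathcal R$ which converges to an unstable equilibrium $(0,y_\infty)$ with $y_\infty>0$.
\end{lemma}

\begin{proof}
For $0\le x\le Y$, let $y(x)\ge Y$ be the larger root of $y(y-Y)=x(Y-x)$. The second component of $F(x,y(x))$ equals $Y$, and
\begin{equation}\label{arc}
0\le y(x)-Y\le x(1-x/Y).
\end{equation}
Take $x_0=kX$. By \eqref{arc} and the identity $\alpha(1-k)=\beta k$,
\[
g(x_0,y(x_0))\ge g(X,Y)+\alpha(1-k)X-\beta kX(1-kt)=g(X,Y)+\beta k^2Xt\ge 1/k .
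\]
Thus the continuous function $x\,g(x,y(x))$ vanishes at $x=0$ and is at least $X$ at $x_0$. It takes the value $X$ at some $x\in(0,kX]$, and there $g=X/x\ge1+\kappa$. Hence $(X,Y)$ has a preimage in $\mathcal R$.

Every point of $\mathcal R$ satisfies \eqref{crit}, so the construction can be repeated. It gives a backward orbit $(x_n,y_n)$ with $x_{n+1}\le kx_n$ and $0\le y_{n+1}-y_n\le x_{n+1}$. As $k<1$, this orbit converges to a point $(0,y_\infty)$ with $y_\infty\ge Y$. The multiplier $g(0,y_\infty)$ is at least $1+\kappa>1$.
\end{proof}

\begin{theorem}\label{thm:no}
Suppose that
\begin{equation}\label{G}
\gamma(a-c)\ \ge\ G(\kappa):=\kappa+(1+\kappa)^3\Big(1+\frac23\kappa^2\Big).
\end{equation}
Then every nonempty compact set $\A$ in the open first quadrant with $F(\A)=\A$ contains a point with a backward orbit that converges to an unstable equilibrium on the line $X_0^*$. In particular, system \eqref{HCOM} has no hidden attractor.
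\end{theorem}

\begin{proof}
The increment of $y$ under $F$ is $x(x-y)/(x+y)$. Let $(x,y)$ be a point of $\A$ with the least second coordinate, and let $(X,Y)\in\A$ be a preimage of it. The step leaving $(x,y)$ cannot decrease the second coordinate, so $x\ge y$. The step arriving at $(x,y)$ cannot increase it, so $t=X/Y\le1$. The inequality $x\ge y$ reads $Xg(X,Y)\ge Y(1+t^2)/(1+t)$, or
\begin{equation}\label{glow}
g(X,Y)\ge1+\frac{1-t}{t(1+t)} .
\end{equation}

We show that $(X,Y)$ satisfies \eqref{crit}. This is clear if $g(X,Y)\ge1+\kappa$. Otherwise $r-\kappa<\alpha X+\beta Y\le rX/t$. Using $\beta/r=\kappa k$ and \eqref{G}, we obtain
\[
\beta k^2Xt>\kappa k^3(r-\kappa)t^2\ge\kappa t^2\Big(1+\frac23\kappa^2\Big).
\]
In view of \eqref{glow}, it remains to check that
\[
\frac{1-t}{\kappa t(1+t)}+\frac23\kappa^2t^2\ge1-t^2,\qquad 0<t\le1 .
\]
Split the first term into two equal parts. By the inequality of the arithmetic and geometric means, the cube of the left side is at least $\frac92(1-t)^2/(1+t)^2$. This is at least $(1-t^2)^3$, because
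\[
\max_{0\le t\le1}(1-t)(1+t)^5=\frac{3125}{729}<\frac92 .
\]
Lemma~\ref{lem:back} now gives the backward orbit.

If $\A$ is an attractor, this backward orbit lies in its basin, so $\A$ is self-excited. An attractor that meets the axis $x=0$ contains an equilibrium and is also self-excited. Finally, an attractor that avoids this axis lies in the open quadrant, since the second component of $F$ is positive on it.
\end{proof}

Only compactness and invariance were used, so the conclusion holds for periodic, quasiperiodic and chaotic attractors alike.

\begin{corollary}\label{cor:DL}
Let $a=10$, $b=c=1$ and $N=5$. There is no hidden attractor if $\omega\le2/5$ and $\gamma\ge1/2$, or if $\omega\le3/8$ and $\gamma\ge4/9$. In particular, the attractors listed as hidden in the first seven rows of \cite[Table 1]{DL} are self-excited.
\end{corollary}

\begin{proof}
The function $G$ is increasing. In the first case $\kappa\le1/2$ and $G(1/2)=71/16<9/2\le r$. In the second, $\kappa\le5/11$ and $G(5/11)<4\le r$. The seven rows have either $\omega=0.4$ and $\gamma\ge0.506$, or $\gamma=0.48$ and $\omega\le0.3669$.
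\end{proof}

These seven cases can also be checked directly. The attractors in question are generated in \cite{DL} from $(q_1,q_2)=(1,1.5)$, that is, from $(x,y)=(2/3,1)$. In all seven cases $\alpha>2$ and $\kappa\le1/2$, so $g(2/3,1)=1+\alpha/3>1+\kappa$. The initial condition thus belongs to $\mathcal R$, and by Lemma~\ref{lem:back} it is reached from every neighborhood of some equilibrium on the line. This is compatible with the observation in \cite{DL} that the same basins avoid $X_1^*$.

\subsection{Hidden period-2 attractors}

The quantities $(E,\delta)$ of \eqref{Ed} serve as coordinates in the parameter plane. Put
\[
\Theta=\frac{78}{23},\qquad\text{so that}\qquad \frac45\Theta=\frac{312}{115}.
\]

\begin{theorem}\label{thm:yes}
For every $\eta\in(0,1/10)$ there is $E_0>0$ with the following property. Let $0<E<E_0$, and suppose that $\theta=\delta/E$ satisfies $|\theta|\le1/\eta$. Then system \eqref{HCOM} has a period-2 cycle $\C$ at distance $O(\sqrt E)$ from $X_1^*$, and:
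\begin{itemize}
\item[i)] if $\theta\ge\Theta+\eta$, the cycle is repelling;
\item[ii)] if $\frac45\Theta+\eta\le\theta\le\Theta-\eta$, the cycle is asymptotically stable and hidden, and it coexists with a self-excited attractor that contains neither $\C$ nor an equilibrium;
\item[iii)] if $\theta\le\frac45\Theta-\eta$, the cycle is asymptotically stable and self-excited.
\end{itemize}
\end{theorem}

Outputs and profits are positive along $\C$, because they are positive at $X_1^*$. In the original parameters, case ii) gives the following statement.

\begin{corollary}\label{cor:N}
There is $\sigma_0>0$ such that, for all $N\ge2$, system \eqref{HCOM} has a hidden period-2 attractor coexisting with a self-excited attractor whenever
\[
0<\sigma:=\frac{\omega N}{N+1}-\frac9{16}<\sigma_0,\qquad 8+52\sigma\le\gamma(a-c)\le8+53\sigma .
\]
For every $N\ge2$ these conditions hold on a nonempty open set of pairs $(\gamma,\omega)$. For all large $N$ they can be met with an integer number $\omega N$ of imitators.
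\end{corollary}

\begin{proof}
Write $r=8+m\sigma$ with $52\le m\le53$. By \eqref{Ed},
\[
E=\frac{3m-128}{8}\,\sigma+O(\sigma^2),\qquad \theta=\frac{m+128}{6m-256}+O(\sigma).
\]
The last fraction lies in $[2.9,3.3]$, while $\frac45\Theta<2.72$ and $\Theta>3.39$. Apply Theorem~\ref{thm:yes} with $\eta=1/20$. The conditions can be met because $9/16<N/(N+1)$ for $N\ge2$. The choice $\omega N=\lfloor9(N+1)/16\rfloor+1$ gives $0<\sigma\le1/(N+1)$.
\end{proof}

The proof of Theorem~\ref{thm:yes} rests on four lemmas.

\medskip
\noindent\emph{Preimages of a neighborhood of $X_1^*$}
\medskip

In the next lemma, $F$ is considered on the whole set $x+y\ne0$. Let
\[
\mathcal Z=\{(x,y):\ x>0,\ -1<y<0\}.
\]

\begin{lemma}\label{lem:pre}
One has $F^{-1}(\mathcal Z)\subset\mathcal Z$. Moreover, there are neighborhoods $U\subset U_0$ of $X_1^*$ such that, for all small $(E,\delta)$, the map $F$ is injective on $U_0$ and $F^{-1}(U)\subset U_0\cup\mathcal Z$.
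\end{lemma}

\begin{proof}
Every preimage $(x,y)$ of $(X,Y)$ lies on the circle
\begin{equation}\label{circle}
x^2+y^2=Y(x+y).
\end{equation}
Let $(X,Y)\in\mathcal Z$. On this circle $x,y\le(\sqrt2-1)|Y|/2<1$, so $g=1+\alpha(1-x)+\beta(1-y)>0$. Since $xg=X>0$, we get $x>0$. Then $y(y-Y)=x(Y-x)<0$, so $Y<y<0$. This proves the first claim.

Next let $(\alpha,\beta)=(7/2,9/2)$. We find the points of the circle \eqref{circle} with $Y=1$ at which $xg=1$. If $x<0$, then $0<y<1$ and $g>0$, which is impossible. Hence $x>0$. If $y<0$, the point is in $\mathcal Z$. If $y=0$, then $x=1$ and $xg=11/2$. If $y>0$, put $t=x/y>0$, so that $y=(1+t)/(1+t^2)$. The equation $xg=1$ becomes
\[
(t-1)(9t^3+4t^2-7t+2)=0 .
\]
The cubic factor equals $t(3t-1)^2+(10t^2-8t+2)$, which is positive for $t>0$. Thus $(1,1)$ is the only solution outside $\mathcal Z$.

Since $\det M=1$, there is an open neighborhood $U_0$ of $(1,1)$ on which $F$ is injective for all small $(E,\delta)$. If no suitable $U$ existed, there would be parameters tending to $(7/2,9/2)$ and points outside $U_0\cup\mathcal Z$ whose images tend to $(1,1)$. By \eqref{circle} these points are bounded. A limit point would be a solution of $xg=1$ on the circle with $Y=1$, outside the open set $U_0\cup\mathcal Z$. This is a contradiction.
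\end{proof}

\noindent\emph{Normal form at the resonance}
\medskip

The two coefficients needed in the normal form will be read off from an explicit family of cycles.

\begin{lemma}\label{lem:cyc}
For small $e\ne0$ there are parameters $\delta=0$, $E=\frac{69}4e^2+O(e^4)$ at which $F$ has a period-2 cycle
\[
z(\pm e)=(1,1)\pm e(3,-1)+O(e^2).
\]
The product of the Jacobian determinants along this cycle is $1-117e^2+O(e^4)$.
\end{lemma}

\begin{proof}
The function
\[
\varphi(e)=\tfrac12\big(1+e+\sqrt{1+10e-7e^2}\big)=1+3e-8e^2+40e^3+O(e^4)
\]
solves $\varphi^2-(1+e)\varphi-2e(1-e)=0$. Hence, for $z(e)=S\,(\varphi(e),1-e)$ with $S>0$, the second component of $F(z(e))$ is $S(1+e)$. The points $z(e)$ and $z(-e)$, with the same $S$, form a cycle exactly when
\[
\frac{\varphi(-e)}{\varphi(e)}=1+\alpha+\beta-S\big(\alpha\varphi(e)+\beta(1-e)\big)
\]
holds for both $e$ and $-e$. The left side is $1-6e+18e^2-182e^3+O(e^4)$. The even part of the equation, and its odd part divided by $e$, are
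\begin{align*}
\alpha+\beta-18e^2&=S(\alpha+\beta-8\alpha e^2)+O(e^4),\\
6+182e^2&=S(3\alpha-\beta+40\alpha e^2)+O(e^4).
\end{align*}
Set $\beta=\alpha+1$, which means $\delta=0$. At $e=0$ these equations have the nondegenerate solution $(S,\alpha)=(1,7/2)$. The implicit function theorem gives an analytic solution, even in $e$, with
\[
S=1+\tfrac54e^2+O(e^4),\qquad 3\alpha-\beta=6+\big(182-\tfrac{15}2-140\big)e^2+O(e^4).
\]
Therefore $E=\frac{69}4e^2+O(e^4)$.

With $\rho=(x-y)/(x+y)$, differentiation of \eqref{F} gives
\[
\det DF=g\Big(\frac12-\rho-\frac{\rho^2}2\Big)+x\Big(\frac{(\beta-\alpha)(1-\rho^2)}2+(\alpha+\beta)\rho\Big).
\]
At $z(e)$, up to terms $O(e^3)$,
\[
g=1-6e+18e^2,\qquad x=1+3e-\tfrac{27}4e^2,\qquad \rho=2e-6e^2 .
\]
The two summands are then $\frac12-5e+25e^2$ and $\frac12+\frac{35}2e-\frac{43}8e^2$, so
\[
\det DF(z(e))=1+\tfrac{25}2e+\tfrac{157}8e^2+O(e^3).
\]
The product of the values at $e$ and $-e$ is even in $e$ and equals $1+\frac{157-625}4e^2+O(e^4)$.
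\end{proof}

From now on $E=\eps^2$, $\delta=\eps^2\theta$ and $|\theta|\le1/\eta$. All estimates are uniform in $\theta$. Write $Z=(u,v)$ and $f(u)=u-u^3$. Let $T_0:(u,v)\mapsto(u',v')$ be the odd polynomial map
\begin{equation}\label{T0}
v'=v+\eps f(u)+\eps^2(\theta-\Theta u^2)v,\qquad u'=u+\eps v'.
\end{equation}

\begin{lemma}\label{lem:nf}
There are local coordinates $Z$, centered at $X_1^*$, in which $F=-T$, where $T(0)=0$ and $T=T_0+O(\eps^3)$ in the $C^2$ norm on any fixed ball. Such a ball corresponds to a set of diameter $O(\eps)$ in the $(x,y)$ plane.
\end{lemma}

\begin{proof}
At $E=\delta=0$ both eigenvalues of $M$ equal $-1$. On homogeneous polynomial maps of even degree, all eigenvalues of the homological operator $h\mapsto h\circ M-Mh$ therefore equal $2$. Hence a polynomial change of coordinates tangent to the identity, analytic in $(E,\delta)$, removes the terms of degrees 2 and 4 from $F$. The local inverse $F^{-1}$ then has no such terms either.

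In these coordinates choose a linear form $w$ with $w(3,-1)=1$, and put
\[
\xi_1=w,\qquad \xi_2=w+w\circ F^{-1}.
\]
At the resonance, $I+M^{-1}$ has kernel and image both spanned by $(3,-1)$. So the differential of $\xi_2$ is nonzero and vanishes on $(3,-1)$, and $(\xi_1,\xi_2)$ are local coordinates. This change has no terms of degrees 2 and 4. Since $\xi_2\circ F=\xi_1\circ F+\xi_1$, the map takes the form
\[
F(\xi)=-\big(\xi_1+P(\xi),\,P(\xi)\big),
\]
\[
P=E\xi_1+(1+\delta)\xi_2+p_{30}\xi_1^3+p_{21}\xi_1^2\xi_2+p_{12}\xi_1\xi_2^2+p_{03}\xi_2^3+O(|\xi|^5).
\]
The linear coefficients are fixed by the trace and determinant in \eqref{Ed}, and the $p_{ij}$ are analytic in $(E,\delta)$. Note that $\det DF=\partial P/\partial\xi_2$.

On the cycle of Lemma~\ref{lem:cyc}, $\xi_1$ takes values $w_\pm=\pm e+O(e^2)$, and $\xi_2=\bar w:=w_++w_-$ at both points. Thus $P(w_\pm,\bar w)=-\bar w$. Adding these two equations, and using that $\bar w$ divides $w_+^3+w_-^3$, gives $(4+O(e^2))\bar w=O(e^5)$. Either equation then gives $Ew_\pm+p_{30}w_\pm^3=O(e^5)$. The product of the determinants along the cycle is $1+2p_{21}e^2+O(e^3)$. Comparison with Lemma~\ref{lem:cyc} shows that, at the resonance,
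\[
p_{30}=-\frac{69}4,\qquad p_{21}=-\frac{117}2,\qquad \frac{p_{21}}{p_{30}}=\frac{78}{23}=\Theta .
\]
The substitution $(\xi_1,\xi_2)=(\eps u,\eps^2v)/\sqrt{-p_{30}}$ now yields \eqref{T0} with a remainder $O(\eps^3)$.
\end{proof}

\noindent\emph{Modified energies}
\medskip

To first order, $T_0$ is a step of length $\eps$ along the vector field $(v,f(u))$. Denote the derivative along this field by $L=v\,\partial_u+f\,\partial_v$. The field has the first integral
\[
H=\frac{v^2}2-\frac{u^2}2+\frac{u^4}4,
\]
whose zero level is a figure eight around the centers $(\pm1,0)$. For a function $\chi$, define
\[
V_\chi=H+\eps\Big(\frac{vf}2+\chi\Big),\qquad B_\chi=(\theta-\Theta u^2)v^2+L\chi,\qquad d=\sqrt{v^2+f^2}.
\]

\begin{lemma}\label{lem:en}
If $\chi$ is smooth and even, then on any fixed ball
\begin{equation}\label{en1}
V_\chi(F(Z))-V_\chi(Z)=\eps^2B_\chi(Z)+O(\eps^3|Z|^2).
\end{equation}
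If $\chi$ is $C^2$ on a bounded convex set containing $Z$ and $T_0(Z)$, with bounded second derivatives and $|\nabla\chi|=O(d)$ there, then
\begin{equation}\label{en2}
V_\chi(T_0(Z))-V_\chi(Z)=\eps^2B_\chi(Z)+O(\eps^3d(Z)^2).
\end{equation}
\end{lemma}

\begin{proof}
Under $T_0$ the increments are $\Delta u=\eps v+\eps^2f+O(\eps^3d)$ and $\Delta v=\eps f+\eps^2(\theta-\Theta u^2)v$. Since $\nabla H=(-f,v)$, Taylor's formula gives
\[
\Delta H=\eps^2\Big((\theta-\Theta u^2)v^2-\frac{f^2+f'v^2}2\Big)+O(\eps^3d^2).
\]
The increment of $\eps(vf/2+\chi)$ is $\eps^2\big(L(vf)/2+L\chi\big)+O(\eps^3d^2)$, and $L(vf)=f^2+f'v^2$. This proves \eqref{en2}.

For smooth even $\chi$ one has $\nabla\chi=O(|Z|)$, and the same computation holds with $|Z|$ in place of $d$. Replacing $T_0$ by $T$ adds $O(\eps^3|Z|^2)$. Finally $V_\chi\circ F=V_\chi\circ T$, because $V_\chi$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
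Throughout, $\eps$ is small in terms of $\eta$.

\emph{Step 1: the cycle and its stability.}
By Lemma~\ref{lem:nf} and the oddness of $T_0$, we have $F^2=T_0^2+O(\eps^3)$. Hence $(F^2-\mathrm{id})/(2\eps)$ is $O(\eps)$-close to the field $(v,f)$ in the $C^1$ norm. Its value at $(1,0)$ is $O(\eps^2)$, because $T_0$ fixes this point. The field has a nondegenerate zero at $(1,0)$, so $F^2$ has a fixed point $Z_\eps=(1,0)+O(\eps^2)$. The image $F(Z_\eps)$ is close to $(-1,0)$, so $\C=\{Z_\eps,F(Z_\eps)\}$ has period 2.

The multipliers of $\C$ are $1\pm2\sqrt2\,i\eps+O(\eps^2)$, hence complex conjugate. Since $\det DT_0=1+\eps^2(\theta-\Theta u^2)$, their product is $1+2\eps^2(\theta-\Theta)+O(\eps^3)$. This proves i) and the stability claims in ii) and iii).

\emph{Step 2: an increasing function near the figure eight.}
Assume the hypothesis of ii), and put $\theta_0=\frac45\Theta+\eta$. The right loop of the figure eight is the orbit $u=\sqrt2\operatorname{sech}\tau$, $v=du/d\tau$. Along it, $\int v^2\,d\tau=4/3$ and $\int u^2v^2\,d\tau=16/15$. The function
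\[
\psi=(\theta_0-\Theta u^2)v^2+L(uv)=(\theta_0+1-\Theta u^2)v^2+u^2-u^4
\]
is at least $|Z|^2/2$ near the origin. Its integral along the loop is $\frac43\theta_0-\frac{16}{15}\Theta=\frac43\eta>0$.

Choose a smooth compactly supported function $0\le\zeta(\tau)\le1$ which equals $1$ on a long interval. If the interval is long enough, then $\psi>0$ on the loop outside it, and $\lambda=\int\zeta\psi\,d\tau\big/\int\zeta\,d\tau>0$. On the loop define
\[
\chi_1(\tau)=\int_{-\infty}^\tau\zeta(\lambda-\psi)\,d\tau'.
\]
This function has compact support, and $\psi+L\chi_1=(1-\zeta)\psi+\lambda\zeta>0$ along the loop. Extend $\chi_1$ to a smooth even function on the plane that vanishes near the origin, and put $\chi=uv+\chi_1$.

For $\theta\ge\theta_0$ we have $B_\chi\ge\psi+L\chi_1$. The right side is positive on the figure eight away from the origin, and is at least $|Z|^2/2$ near the origin. By compactness there are $h_0\in(0,1/8)$ and $c_0>0$, depending only on $\eta$, such that $B_\chi\ge2c_0|Z|^2$ where $|H|\le2h_0$. Write $V=V_\chi$. By \eqref{en1},
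\begin{equation}\label{up}
V(F(Z))\ge V(Z)+c_0\eps^2|Z|^2\qquad\text{if }|H(Z)|\le2h_0 .
\end{equation}

\emph{Step 3: the cycle is hidden.}
Work in a large fixed ball of the $Z$ plane. For small $\eps$ it corresponds to a subset of the neighborhood $U$ of Lemma~\ref{lem:pre}. In this ball let
\[
\mathcal D=\{V\le-h_0\}.
\]
This compact set contains $\C$ in its interior, since $H(\pm1,0)=-1/4$. It contains no equilibrium, since $V(0)=0$ and the ball is far from the line $X_0^*$.

Let $Z'\in\mathcal D$. Its only preimage in $U_0$ is $Z=T^{-1}(-Z')=-Z'+O(\eps)$, and $V(Z)\le-h_0+O(\eps)$. If $V(Z)>-h_0$, then $|H(Z)|\le2h_0$, and \eqref{up} gives $V(Z')\ge V(Z)>-h_0$. This is a contradiction, so $Z\in\mathcal D$. Together with Lemma~\ref{lem:pre}, this shows that
\[
F^{-1}(\mathcal D\cup\mathcal Z)\subset\mathcal D\cup\mathcal Z .
\]
Every orbit attracted to $\C$ enters $\mathcal D$, so its initial point belongs to $\mathcal D\cup\mathcal Z$. The set $\mathcal Z$ is disjoint from the closed first quadrant. Hence the whole basin of $\C$ lies in $\mathcal D$, and $\C$ is hidden.

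\emph{Step 4: the coexisting attractor.}
For $\chi_\infty=\frac\Theta3u^3v-(\Theta+1)uv$ one finds
\[
B_{\chi_\infty}=(\theta-\Theta-1)v^2-\frac\Theta3u^6+\Big(\frac43\Theta+1\Big)u^4-(\Theta+1)u^2 .
\]
As $\theta\le\Theta$, there is an absolute constant $h_1>2$ such that $B_{\chi_\infty}\le-1$ where $H\ge h_1-1$. Take the fixed ball to contain $\{H\le h_1+1\}$, and in it let
\[
\mathcal N=\{V\ge h_0,\ V_{\chi_\infty}\le h_1\}.
\]
Both functions differ from $H$ by $O(\eps)$, and they change by $O(\eps^2)$ in one step. By \eqref{up}, $V$ strictly increases near the inner boundary of $\mathcal N$. By \eqref{en1}, $V_{\chi_\infty}$ strictly decreases near the outer boundary. Therefore $F(\mathcal N)\subset\operatorname{int}\mathcal N$, and $\A=\bigcap_{n\ge0}F^n(\mathcal N)$ is an attractor whose basin contains $\mathcal N$. It contains neither $\C$ nor an equilibrium.

For small $v\ne0$ we have $V(0,v)=v^2/2>0$. As long as $v^2/2\le V<h_0$ along the orbit of this point, $|Z|$ is bounded away from zero, so \eqref{up} increases $V$ by at least a fixed amount at each step. The orbit therefore enters $\mathcal N$. Hence $X_1^*$ is in the closure of the basin of $\A$, which completes ii).

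\emph{Step 5: the self-excited case.}
Assume the hypothesis of iii). On the convex set $\mathcal K=\{0<u\le2,\ |v|\le2u\}$, the quantity $d$ is comparable to the distance from $\{(0,0),(1,0)\}$, and $d=O(u)$. After a linear change of coordinates $I+O(\eps^2)$ we may assume that $Z_\eps=(1,0)$. The estimate $F^2=T_0^2+O(\eps^3)$ in the $C^1$ norm is preserved, because $T_0^2=\mathrm{id}+O(\eps)$. Both maps now fix $(0,0)$ and $(1,0)$, so
\begin{equation}\label{rem}
F^2=T_0^2+O(\eps^3d)\qquad\text{on }\mathcal K .
\end{equation}

Put $\nu=\eta/44$ and take
\[
\chi=-\frac{2\Theta}5\,\frac{v^3}u-\nu vf,\qquad W=V_\chi .
\]
On $\mathcal K$ this $\chi$ has bounded second derivatives and gradient $O(d)$. From the identity $L(v^3/u)=v^2\big(2-\frac52u^2-2H/u^2\big)$ we obtain
\[
B_\chi=v^2\Big(\theta-\frac45\Theta+\frac45\Theta\,\frac H{u^2}\Big)-\nu(f^2+f'v^2).
\]
Let $\mathcal O=\{Z\in\mathcal K:W\le0\}$. Since $W-H=O(\eps u^2)$ on $\mathcal K$, the points of $\mathcal O$ satisfy
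\[
\frac{2H}{u^2}=\frac{v^2}{u^2}-1+\frac{u^2}2\le O(\eps).
\]
In particular $|v|\le1.1u$ and $u\le1.5$ on $\mathcal O$, so displacements of size $O(\eps u)$ stay in $\mathcal K$. Using $f'\ge-11$, we get on $\mathcal O$
\[
B_\chi\le-\frac\eta2v^2-\nu f^2+11\nu v^2\le-\nu d^2 .
\]
By \eqref{en2}, $W\circ T_0\le W-\frac\nu2\eps^2d^2$ on $\mathcal O$, and so $T_0(\mathcal O)\subset\mathcal O$. Apply this twice, and use \eqref{rem} together with $\nabla W=O(d)$. The result is
\[
W\circ F^2\le W-\frac\nu4\eps^2d^2\quad\text{on }\mathcal O,\qquad F^2(\mathcal O)\subset\mathcal O .
\]
As $W$ is bounded on $\mathcal O$, it follows that $d\to0$ along every $F^2$-orbit in $\mathcal O$. If $W<0$ initially, the orbit cannot accumulate at the origin, where $W\to0$. It therefore converges to $(1,0)$. The points $(u,0)$ with small $u>0$ have $W=H<0$, so they belong to the basin of $\C$. Hence $\C$ is self-excited.
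\end{proof}

Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Parameters & Attractors & Classification\\ \hline
$\gamma(a-c)\ge G(\kappa)$ & all & self-excited\\
$\omega=0.4$, four values of $\gamma$ in \cite{DL} & all & self-excited\\
$\gamma=0.48$, $\omega=0.3612,\,0.3631,\,0.3669$ in \cite{DL} & all & self-excited\\
$\gamma=0.48$, $\omega=0.745$ in \cite{DL} & period-4 cycle & not decided here\\
$\frac{312}{115}+\eta\le\delta/E\le\frac{78}{23}-\eta$, $0<E<E_0$ & cycle $\C$ & hidden\\
 & attractor $\A$ & self-excited\\
$-\frac1\eta\le\delta/E\le\frac{312}{115}-\eta$, $0<E<E_0$ & cycle $\C$ & self-excited\\ \hline
\end{tabular}
\caption{Classification of attractors of system \eqref{HCOM}.}\label{tab}
\end{table}

\section{Conclusions}

The heterogeneous Cournot oligopoly has hidden attractors for every number $N\ge2$ of firms. Near the $1{:}2$ resonance, a stable period-2 cycle is hidden in a wedge whose sides have the limiting slopes $\delta/E=312/115$ and $\delta/E=78/23$. Across the first side the cycle becomes self-excited, and across the second it loses stability. Above the adjustment speed \eqref{G}, the line of equilibria excites every attractor, including seven that had been reported as hidden.

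The proof gives no numerical value for $E_0$, and neither theorem covers the eighth example of \cite{DL}. Since both chaotic examples of that paper are self-excited, the existence of a hidden chaotic attractor in this model is an open question.

\begin{thebibliography}{99}
\bibitem{Carr} J. Carr, \emph{Applications of Centre Manifold Theory}, Springer, New York, 1981.
\bibitem{BN} L. Cerboni Baiardi, A.K. Naimzada, Experimental oligopolies modeling: a dynamic approach based on heterogeneous behaviors, Commun. Nonlinear Sci. Numer. Simul. 58 (2018) 47--61.
\bibitem{Cournot} A. Cournot, \emph{Recherches sur les principes math\'ematiques de la th\'eorie des richesses}, Hachette, Paris, 1838.
\bibitem{DL} M.-F. Danca, M. Lampart, Hidden and self-exited attractors in a heterogeneous Cournot oligopoly model, arXiv:2007.00587 (2020).
\bibitem{DPK} D. Dudkowski, A. Prasad, T. Kapitaniak, Perpetual points and periodic perpetual loci in maps, arXiv:1609.04582 (2016).
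\bibitem{HLW} E. Hairer, C. Lubich, G. Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, Berlin, 2006.
\bibitem{JLWZ} H. Jiang, Y. Liu, Z. Wei, L. Zhang, Hidden chaotic attractors in a class of two-dimensional maps, Nonlinear Dyn. 85 (2016) 2719--2727.
\bibitem{Kuz} Yu.A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, New York, 2004.
\bibitem{LL} M. Lampart, A. Lampartov\'a, Chaos control and anti-control of the heterogeneous Cournot oligopoly model, Mathematics 8 (2020) 1670.
\bibitem{LK} G.A. Leonov, N.V. Kuznetsov, Hidden attractors in dynamical systems. From hidden oscillations in Hilbert--Kolmogorov, Aizerman, and Kalman problems to hidden chaotic attractor in Chua circuits, Int. J. Bifurcation Chaos 23 (2013) 1330002.
\bibitem{Mira} C. Mira, L. Gardini, A. Barugola, J.-C. Cathala, \emph{Chaotic Dynamics in Two-Dimensional Noninvertible Maps}, World Scientific, Singapore, 1996.
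\bibitem{Puu} T. Puu, Chaos in duopoly pricing, Chaos Solitons Fractals 1 (1991) 573--581.
\bibitem{Takens} F. Takens, Forced oscillations and bifurcations, Comm. Math. Inst. Rijksuniv. Utrecht 3 (1974) 1--59.
\bibitem{Theo} R.D. Theocharis, On the stability of the Cournot solution on the oligopoly problem, Rev. Econ. Stud. 27 (1960) 133--134.
\end{thebibliography}

\end{document}
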